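\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\sX}{\mathsf X}
\newcommand{\uq}{\mathbf U_q}
\newcommand{\vl}{\vec\lambda}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Wt}{\mathrm{Wt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
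\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{Weights of KZ motives for arbitrary Weyl modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For rational $\kappa$, the KZ local systems of a simple Lie algebra
$\g$ underlie variations of mixed Hodge structure. Belkale and
Fakhruddin computed the first moment of the weight filtration for
$\g=\mathfrak{sl}_m$. For arbitrary highest weights they conjectured a
description of the filtration itself, which combines a filtration of
quantum Weyl modules with a generalised Andersen filtration for tensor
products of simple modules.

We prove this description for every $\g$ and every root of unity
$q\ne\pm1$, identifying the KZ and quantum group spaces by means of
twisted cycles. The conjectured shift has to be corrected when the
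order of $q^2$ is the lacing number. As a consequence, the first moment
formula extends to a formula for the whole weight polynomial. The main
step is a purity theorem for the minimal tilting complexes of tensor
products of simple modules.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\g$ be a simple complex Lie algebra, let
$\vl=(\lambda_1,\dots,\lambda_n)$ and $\nu$ be dominant integral
weights, and let $\kappa$ be a positive rational number. The
Knizhnik--Zamolodchikov (KZ) connection with parameter $\kappa$ gives a
local system on the configuration space of $n$ points of the affine
line, with fibre dual to
$(V_{\lambda_1}\otimes\dots\otimes V_{\lambda_n}\otimes V_\nu^*)_\g$.
It is the Betti realisation of a family of motives
\cite{SV,Loo,BBM,BFM}. We write $KZ_\kappa(\vl,\nu^*)$ for the
corresponding variation of mixed Hodge structure, $\mathrm W_\bullet$
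for its weight filtration, and
\[
 \Wt_\kappa(\vl,\nu^*)=\sum_k
 \operatorname{rank}(\mathrm W_k/\mathrm W_{k-1})\,w^k
\]
for its weight polynomial.

The main theorem of Belkale and Fakhruddin \cite[Theorem 1.9]{BF} is a
formula for the first moment $\Wt_\kappa(\vl,\nu^*)'(1)$ when
$\g=\mathfrak{sl}_m$. They also make two conjectures on
$\mathrm W_\bullet$. The first assumes that the quantum Weyl modules of
the $\lambda_j$ are simple. The second, which contains the first, allows
arbitrary $\vl$. They prove the second for $\mathfrak{sl}_2$ and $n=2$,
and check its first moment in several other cases. The subject of this
article is the second conjecture.

\subsection{The KZ connection and quantum groups}

Let $m_\g$ be the lacing number, let
$q=\exp(-\pi\sqrt{-1}/m_\g\kappa)$, and let $l$ be the order of $q^2$.
As in \cite{BF}, we assume throughout that $l>1$. Let $\uq$ be Lusztig's
quantum group, with Weyl, dual Weyl, simple and indecomposable tilting
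modules $\Delta_q(\lambda)$, $\nabla_q(\lambda)$, $L_q(\lambda)$,
$T_q(\lambda)$. Put $\Delta_q(\vl)=\bigotimes_j\Delta_q(\lambda_j)$ and
\[
 \A_\nu(M)=\Hom_{\uq}(M,\nabla_q(\nu))^* .
\]
At a real point $z=(z_1<\dots<z_n)$ there is an isomorphism
\begin{equation}\label{e:iso}
 KZ_\kappa(\vl,\nu^*)_z\cong\A_\nu(\Delta_q(\vl)).
\end{equation}

In \cite{BF} such an identification is taken from the Kazhdan--Lusztig
equivalence \cite{KL}. We use instead the one given by the twisted
cycles of Schechtman and Varchenko, which is available for all $\g$ and
$\kappa$ (Proposition \ref{p:lattice}). All our statements refer to this
isomorphism. Up to scalars it is the only one that deforms with $\kappa$
compatibly with fusion, see Remark \ref{r:unique}. Unlike \cite{BF} we
keep the dual in the notation, since the increasing filtrations live on
the dual of the space of homomorphisms.

\subsection{The conjecture for arbitrary Weyl modules}

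Two filtrations enter. The first is the tensor product
$\Delta_q(\vl)^\bullet$ of the Jantzen filtrations of the
$\Delta_q(\lambda_j)$. Denote its layers by
\[
 G^i=\Delta_q(\vl)^i/\Delta_q(\vl)^{i+1}\qquad(i\ge0).
\]
We shall see in Section \ref{s:proofs} that the Jantzen filtration of a
Weyl module is its radical filtration. So each $G^i$ is a direct sum of
tensor products of simple modules. The images of the
$\A_\nu(\Delta_q(\vl)^i)$ filter $\A_\nu(\Delta_q(\vl))$. The $i$-th
layer $\A^0_\nu(G^i)$ of this filtration is a quotient of $\A_\nu(G^i)$,
dual to the space $\Hom^0_{\uq}(G^i,\nabla_q(\nu))$ of \cite{BF}.

The second filtration is Andersen's. For a tilting module $T$ it is a
decreasing filtration of $\Hom_{\uq}(T,\nabla_q(\nu))$ \cite{And}. Let
$\A_\nu(T)_k$ be the annihilator of its $(k+1)$-st step, and let
\[
 f_\nu(T)=\sum_{k\ge0}\dim(\A_\nu(T)_k/\A_\nu(T)_{k-1})\,w^k .
\]
An arbitrary module $M$ is represented by a minimal complex
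$C_{\min}(M)$ of tilting modules \cite{Gru}, and
$\A_\nu(M)=H^0(\A_\nu(C_{\min}(M)))$ inherits an increasing filtration
$\A_\nu(M)_\bullet$. This is the dual of the generalised Andersen
filtration of \cite[Definition 2.10]{BF}.

Write $\sum_j\lambda_j-\nu=\beta_1+\dots+\beta_D$ with the $\beta_b$
simple roots. (If this is impossible, both sides of \eqref{e:iso}
vanish.) For the Jantzen filtration, \cite[Conjecture 2.16]{BF} says
that $\mathrm W_\bullet$ induces on $\A_\nu^0(G^i)$ the image of
$\A_\nu(G^i)_\bullet$, shifted by $D-i$.

\subsection{Results}

We normalise the invariant form so that $(\alpha,\alpha)=2$ for short
roots, and put
\[
 D'=D'(\vl,\nu^*)=\#\{b\mid q^{(\beta_b,\beta_b)}\ne1\}.
\]
Then $D'=D$ unless $l=m_\g$. In particular, $D'=D$ if $\g$ is simply
laced.

\begin{theorem}\label{t:main}
Let $\g$, $\vl$ and $\nu$ be arbitrary. For all $i$ and $k$, the
subspace of $\A^0_\nu(G^i)$ induced by
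$\mathrm W_{D'-i+k}\,KZ_\kappa(\vl,\nu^*)$ via \eqref{e:iso} is the
image of $\A_\nu(G^i)_k$.
\end{theorem}

One cannot replace $D'$ by $D$. In type $B_2$ take $\kappa=1$,
$\vl=(\rho,\rho)$ and $\nu=2\rho-\alpha$, with $\alpha$ the long simple
root. Then $D=1$, but the KZ motive is $H^1(\A^1,\{z_1,z_2\})$, which
has weight $0$.

The spaces $\A_\nu^0(G^i)$ depend on the differentials of a spectral
sequence. For this reason ranks are predicted in \cite{BF} only in cases
where that sequence is known to degenerate. The next theorem computes
the ranks without it. The logarithm of the unipotent part of the ribbon
twist is a nilpotent endomorphism of any $\uq$-module $M$. Let
$\mathrm{gr}_kM$ be the layers of its monodromy filtration, centred at
$0$. Also put
\[
 \ch_w\Delta_q(\nu)=\sum_i w^{-i}
 \ch(\Delta_q(\nu)^i/\Delta_q(\nu)^{i+1}).
\]

\begin{theorem}\label{t:poly}
For arbitrary $\g$, $\vl$ and $\nu$,
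\begin{equation}\label{e:poly1}
 \Wt_\kappa(\vl,\nu^*)=w^{D'}\sum_{i,j,\xi}(-1)^jw^{j-i}\,
 [C^j_{\min}(G^i):T_q(\xi)]\,f_\nu(T_q(\xi)).
\end{equation}
The weight polynomials are also determined by the identity
\begin{equation}\label{e:poly2}
 \sum_\nu w^{-D'(\vl,\nu^*)}\,\Wt_\kappa(\vl,\nu^*)\ch_w\Delta_q(\nu)
 =\sum_{i,k}w^{k-i}\ch(\mathrm{gr}_kG^i).
\end{equation}
\end{theorem}

The derivative of \eqref{e:poly2} at $w=1$ is the first moment formula
of \cite{BF}, now in all types. To state it, let $\chi_\lambda$ be the
Weyl character, let $[\chi_\nu]$ denote the coefficient of $\chi_\nu$,
and let $\mathcal J$ be the linear operator with
$\mathcal J(\chi_\lambda)=-\sum_{i>0}\ch\Delta_q(\lambda)^i$. It is
given explicitly by the Jantzen sum formula \cite{AK}.

\begin{corollary}\label{c:main}
Let $\g$, $\vl$ and $\nu$ be arbitrary, and put
$\chi=\prod_j\chi_{\lambda_j}$.
\begin{enumerate}
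\item The first moment of $KZ_\kappa(\vl,\nu^*)$ is
\[
 [\chi_\nu]\Bigl(D'\chi+\sum_j\mathcal J(\chi_{\lambda_j})
 \prod_{k\ne j}\chi_{\lambda_k}-\mathcal J(\chi)\Bigr).
\]
\item Let $\delta(\mu)=\#\{\alpha>0\mid l\nmid(\mu+\rho,\alpha)\}$. The
weights of $KZ_\kappa(\vl,\nu^*)$ lie between
$D'-\sum_j\delta(\lambda_j)$ and $D'+\delta(\nu)$.
\end{enumerate}
\end{corollary}

With $D'$ in place of $D$, part (1) is the formula expected in
\cite[Section 5.9]{BF}, and part (2) sharpens the range expected in
\cite[Remark 2.18]{BF}. We neither use nor prove the expected formulas
for the Jantzen and Andersen layers in terms of Kazhdan--Lusztig
polynomials. We also leave open whether the spectral sequence always
degenerates at $E_2$.

\subsection{Methods}

The master function maps the arrangement complement to $\Gm$. This
expresses the KZ motives for all $\kappa$ through one pure Hodge module
on $\Gm$ and Deligne's fibre functor \cite{Katz}. We identify the
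resulting family with a lattice coming from Weyl modules. For generic
parameter the topological model that we use is classical
\cite{FW,SV2,Var}; see also \cite{BFS,BM}.

We then put a Hodge bigrading on a truncation of the category of
modules. The inputs are a deformed form of the factorisation theorem of
\cite{BFM}, Schmid's theorem \cite{Sch}, and the polarised version, due
to Davis and Vilonen \cite{DV}, of the theorem of Beilinson and
Bernstein on Jantzen filtrations \cite{BB}. For Hodge structures on
semisimple tensor categories see Godfard \cite{God}.

It remains to prove that $C_{\min}(G^i)$ is linear in the sense of
\cite{MO}, and that the grading gives the Andersen filtration. This part
is linear algebra. We build projective resolutions of Weyl modules whose
Laplacian is the Casimir, as in Kostant's work \cite{Kos}, and prove a
vanishing theorem of Akizuki--Nakano type for them. The link between the
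Andersen filtration and hard Lefschetz was found by Soergel \cite{Soe}
for category $\mathcal O$. The device of factoring a Lefschetz operator
through a differential comes from Elias and Williamson \cite{EW,Wil}.
Koszul gradings on affine category $\mathcal O$ were obtained in
\cite{SVV}, Jantzen layers in type $A$ in \cite{Sha}, and the minimal
tilting complexes of single simple modules in \cite{Gru}. These results
rest on flag varieties and do not treat tensor products; our proof does
not depend on them.

\subsection{Organisation of the article}

Section \ref{s:top} constructs \eqref{e:iso} in a family. Section
\ref{s:hodge} constructs the bigrading and the polarisations. Section
\ref{s:alg} proves the purity theorem, and Section \ref{s:proofs}
deduces the results above.

\subsection{Notation}

Put $d_\alpha=(\alpha,\alpha)/2$ and $c_\mu=(\mu,\mu+2\rho)$. Let
$\cO=\C[v^{\pm1}]$, $v_\alpha=v^{d_\alpha}$, $A=\C[[h]]$ and
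$K=\C((h))$. We map $\cO$ to $A$ by $v\mapsto q\exp(-\pi\sqrt{-1}h)$.
Complex conjugation fixes $h$, so it inverts $v$. For an $A$-module $L$
we write $\bar L=L/hL$.

We use the coproduct with
$F_\alpha\mapsto F_\alpha\otimes1+K_\alpha^{-1}\otimes F_\alpha$ and
$E_\alpha\mapsto E_\alpha\otimes K_\alpha+1\otimes E_\alpha$. Let
$V(\lambda)$ be the simple module over $\C(v)$ or $K$. Its
\emph{contravariant form} is the symmetric form for which $F_\alpha$ is
adjoint to $K_\alpha^{-1}E_\alpha$ and the highest weight vector has
norm $1$. The product form on $V(\vl)$ has the same adjointness
property. The lattices $\Delta_A(\vl)\subset\nabla_A(\vl)$ are dual for
it, and $\Delta_q(\vl)^i$ is the image of
$\Delta_A(\vl)\cap h^i\nabla_A(\vl)$. If $T_A$ lifts a tilting module
$T$, the $k$-th step of the Andersen filtration consists of the
reductions of those maps $T_A\to\nabla_A(\nu)$ whose composite with
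every map $\Delta_A(\nu)\to T_A$ is divisible by $h^k$.

Let $H_\nu(\vl)\subset V(\vl)_\nu$ be the space of singular vectors, and
let $\Gamma_\nu(\vl)$ be the orthogonal projection of
$\Delta_\cO(\vl)_\nu$ to it. The module $\Delta_\cO(\vl)$ has a
filtration with layers $\Delta_\cO(\nu)\otimes\Gamma_\nu(\vl)$
\cite[Chapter 27]{Lus}. So $\Gamma_\nu(\vl)$ is dual to
$\Hom(\Delta_\cO(\vl),\nabla_\cO(\nu))$, and its fibre at $v=q$ is
$\A_\nu(\Delta_q(\vl))$.

\section{KZ motives and integral forms of Weyl modules}\label{s:top}

In this section we interpolate the KZ spaces by an $\cO$-module
$\Lambda$ and prove that $\Lambda=\Gamma_\nu(\vl)$.

\subsection{Reduction to the multiplicative group}

Let $U\subset\A^D$ be the complement of the hyperplanes $t_b=z_j$ and
$t_b=t_{b'}$. Give $t_b$ the colour $\beta_b$, listing equal colours
consecutively. Let $X$ be the quotient of $U$ by the colour-preserving
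permutations, with its sign local system $\sgn$. The function
\[
 f=\prod_{b,j}(t_b-z_j)^{(\lambda_j,\beta_b)}
 \prod_{b<b'}(t_b-t_{b'})^{-(\beta_b,\beta_{b'})}
\]
descends to a map $X\to\Gm$. Let $\cK$ be the rank one $\cO$-local
system on $\Gm$, trivialised over $\mathbb R^\times$, for which
transport along an anticlockwise half turn is multiplication by $v$. Put
$\cL=f^*\cK\otimes\sgn$. At $v=q$, the sections of $f^*\cK$ are the
branches of $f^{-1/m_\g\kappa}$.

Choose an equivariant normal crossings compactification of $U$ on which
$f$ is a morphism to $\mathbb P^1$. Extend $f^*\cK|_{v=q}$ by $!$ across
the zeros of $f$ and by $*$ across its poles. Across the other boundary
divisors extend either by $!$ or by $*$. By \cite{Loo,BBM,BFM} (see
\cite[Section 7.3]{BF}), the mixed Hodge structure
$KZ_\kappa(\vl,\nu^*)_z$ is the image of the map between the sign parts
of $H^D$ of these two extensions. In particular this image has dimension
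$\dim H_\nu(\vl)$. (The cited description only distinguishes divisors
with trivial monodromy, since across the others $!$ and $*$ agree.)

Let $\jmath:\Gm\to\A^1$ be the inclusion. For a perverse sheaf
$\mathcal N$ on $\Gm$, the cohomology $H^*(\A^1,\jmath_!\mathcal N)$ is
concentrated in degree $0$. So it defines an exact functor $\omega$
\cite[Chapter 3]{Katz}. Define $\omega'$ by exchanging $0$ and $\infty$.
Put
\[
 \cM=\operatorname{im}\bigl({}^p\!H^0f_!\sgn[D]\to{}^p\!H^0f_*\sgn[D]\bigr),
 \qquad \Lambda=\omega(\cM\otimes\cK),\qquad
 \Lambda'=\omega'(\cM\otimes\cK).
\]

\begin{lemma}\label{l:M}
The Hodge module $\cM$ is pure of weight $D$, and the Poincar\'e pairing
polarises it. The modules $\Lambda$ and $\Lambda'$ are $\cO$-lattices in
\[
 H_{\mathrm{int}}=\operatorname{im}\bigl(H^D_c(X,\cL)\to H^D(X,\cL)\bigr)
 \otimes\C(v).
\]
The fibre of $\Lambda$ at $v=q$ is $KZ_\kappa(\vl,\nu^*)_z$ as a mixed
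Hodge structure.
\end{lemma}

\begin{proof}
The map defining $\cM$ factors through the degree $0$ direct image from
the part of the compactification lying over $\Gm$. An ample class
restricts to zero on $U$, because $\operatorname{Pic}U=0$. So the image
of ${}^p\!H^0f_!$ is a Hodge submodule of the primitive part, on which
the pairing is a polarisation \cite{Sai}. The pairing is therefore
nondegenerate on this image, which thus maps isomorphically to $\cM$.

The complexes defining $\Lambda$ and $\Lambda'$ are perfect, and all
their fibres are concentrated in degree $0$. So $\Lambda$ and $\Lambda'$
are free, and commute with base change. By proper pushforward to
$\mathbb P^1$, the two groups whose image is the KZ space are $\omega$
of ${}^p\!H^0f_!\sgn[D]\otimes\cK$ and of
${}^p\!H^0f_*\sgn[D]\otimes\cK$ at $v=q$. Exactness of $\omega$ gives
the last assertion. Over $\C(v)$ no local monodromy at $0$ or $\infty$
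has eigenvalue $1$, so $!$ and $*$ agree there. The same argument then
gives $H_{\mathrm{int}}$.
\end{proof}

\subsection{Twisted cycles}

We recall the model of \cite{FW,SV2,Var}, with the argument, in order to
fix normalisations. Let $z_1<\dots<z_n$ be real. For the moment $\nu$
need not be dominant. Give $z_j$ the weight $\lambda_j$ and $t_b$ the
weight $-\beta_b$. Then $f^*\cK$ is trivialised at real configurations,
and moving a point of weight $\mu$ clockwise past a neighbour of weight
$\mu'$ multiplies by $v^{(\mu,\mu')}$.

Let $X^-\subset X$ be the set where $\operatorname{Im}t_b<-1$ for some
$b$. An \emph{arch} is a path that starts in $\operatorname{Im}t<-1$,
crosses the real axis, crosses it again further to the right, and
returns. A family of disjoint arches, each carrying one $t_b$, defines a
class in $H_D(X,X^-;\cL)$. We normalise its coefficient to be $1$ when
all points are at their left crossings. The twist by $\sgn$ removes the
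dependence of the orientation on the order of the arches.

Reflection in the real axis carries $\cL$ to its dual. For
$x,y\in H_D(X,X^-;\cL)$, let $\langle x,y\rangle$ be the intersection
number of $x$ with the reflection of $y$.

\begin{lemma}\label{l:model}
There are surjections $H_D(X,X^-;\cL)\otimes\C(v)\to V(\vl)_\nu$ with
the following properties.
\begin{enumerate}
\item Adding an arch of colour $\alpha$ over consecutive tensor factors
corresponds to applying $F_\alpha$ to their tensor product.
\item Compact cycles map to singular vectors.
\item The form $\langle\ ,\ \rangle$ is
$\pm\prod_b(v_{\beta_b}-v_{\beta_b}^{-1})$ times the contravariant form.
\end{enumerate}
\end{lemma}

\begin{proof}
The configurations with all points on the vertical rays above the $z_j$
form a closed submanifold of $X$. Its components are cells of
codimension $D$, indexed by $n$-tuples of words in the colours. A
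downward flow fixing the $z_j$ shows that $X^-$ is homotopy equivalent
to its complement. By the Thom isomorphism, $H_D(X,X^-;\cL)$ is free on
transversal discs, that is, on the systems of nested arches over the
individual $z_j$. We send such a system to the corresponding tensor
product of monomials in the $F_\alpha$, applied to highest weight
vectors. Splitting an arch over $x\otimes y$ into two arches gives
$F_\alpha x\otimes y+K_\alpha^{-1}x\otimes F_\alpha y$. This proves (1).

Let $\partial_\alpha$ take the part of the boundary on which a point of
colour $\alpha$ is at the bottom, move that point along the bottom to
the far left, and delete it. It kills compact cycles. The exchange rule
gives
\[
 \partial_\alpha F_\beta=v^{(\alpha,\beta)}F_\beta\partial_\alpha
 +\delta_{\alpha\beta}(K_\alpha^{-2}-1),\qquad
 \partial_\alpha(x\otimes y)=\partial_\alpha x\otimes y
 +K_\alpha^{-1}x\otimes\partial_\alpha y .
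\]
So $\partial_\alpha$ induces
$-(v_\alpha-v_\alpha^{-1})K_\alpha^{-1}E_\alpha$, which proves (2).

Up to signs depending only on the numbers of points, the pairing is
multiplicative for tensor products. Enlarge the outer arch of
$F_\alpha x$ until it meets the reflection of $y$ only near the top.
This gives
$\langle F_\alpha x,y\rangle=\pm\langle x,\partial_\alpha y\rangle$, and
(3) follows.
\end{proof}

Now let $\nu$ be dominant. By Poincar\'e duality, $H_{\mathrm{int}}$ is
the quotient of $H_D(X,\cL)\otimes\C(v)$ by the radical of
$\langle\ ,\ \rangle$. By Lemma \ref{l:model} it is therefore a
subquotient of $H_\nu(\vl)$. The dimensions agree by Lemma \ref{l:M}, so
\begin{equation}\label{e:generic}
 H_{\mathrm{int}}=H_\nu(\vl).
\end{equation}

This identification is compatible with fusion. Shrink a compact cycle
$y$ for $(\vec\mu,\nu)$, and insert it at a marked point of weight $\nu$
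in another cycle. Arches over that point become arches over $y$. By
Lemma \ref{l:model}(1), \emph{insertion of cycles corresponds to
composition with the homomorphism $V(\nu)\to V(\vec\mu)$ given by $y$.}

\subsection{Identification of the lattice}

\begin{proposition}\label{p:lattice}
Under \eqref{e:generic} we have $\Lambda=\Gamma_\nu(\vl)$, and
$\Lambda'$ is its dual lattice for $\langle\ ,\ \rangle$. Setting $v=q$
gives the isomorphism \eqref{e:iso}.
\end{proposition}

\begin{proof}
\emph{Step 1: $\Gamma_\nu(\vl)\subset\Lambda$.} The module
$\Delta_\cO(\vl)$ is spanned by tensor products $x$ of monomials in
divided powers, applied to highest weight vectors. Represent each factor
$F_\alpha^{(k)}$ by a single arch carrying $k$ unordered points. Prolong
the ends of all arches along rays with pairwise distinct directions.
This gives a Borel--Moore cycle. Collapsing $k$ parallel arches onto one
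multiplies by $[k]_{v_\alpha}!$ times a power of $v$. So, up to a unit
of $\cO$, our cycle pairs with compact cycles as $x$ does. Its class in
$H^D(X,\cL)\otimes\C(v)$ is thus the orthogonal projection of $x$ to
$H_\nu(\vl)$, up to that unit.

Put $r_b=1+|t_b|$ and number the points so that $r_1\ge\dots\ge r_D$. On
the cycle, $|t_b-z_j|$ is comparable to $r_b$. For $b<b'$ the same holds
for $|t_b-t_{b'}|$ if the two points are on different arches. If they
are on the same arch, then $|t_b-t_{b'}|\le 2r_b$ and its exponent in
$f$ is negative. Hence $|f|\ge C\prod r_b^{e_b}$ for some $C>0$, where
$e_b=(\beta_b,\nu+\gamma_b)$ and $\gamma_b=\beta_1+\dots+\beta_b$. Since
\[
 e_1+\dots+e_b=(\gamma_b,\nu+\rho)+\tfrac12(\gamma_b,\gamma_b)\ge1,
\]
we get $|f|\ge Cr_1$. While $r_1$ stays bounded, a configuration can
leave the compact subsets of $X$ only by a collision on one arch, and
then $|f|\to\infty$ too. So the support of the cycle is proper over
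$\A^1$. Its class therefore comes from $H^D(\A^1,\jmath_!f_!\cL)$, and
lies in $\Lambda$.

\emph{Step 2: the discriminant of $\Lambda$.} For an $\cO$-lattice $L$,
let $\sigma(L)$ be the number of zeros minus the number of poles in
$\C^\times$ of its Gram determinant for $\langle\ ,\ \rangle$. Verdier
duality pairs $\Lambda'$ perfectly with $\omega(\cM\otimes\cK^{-1})$,
which is the reflection of $\Lambda$. So $\Lambda'$ is the dual lattice
of $\Lambda$. Both receive a map from $R\Gamma_c(\Gm,\cM\otimes\cK)$.
The two cones are the cokernels of $v^{\mp2}T-1$, where $T$ is the
monodromy of $\cM$ at $\infty$ or at $0$. Each has dimension twice the
generic rank of $\cM$. Hence $\sigma(\Lambda)=0$.

\emph{Step 3: the discriminant of $\Gamma_\nu(\vl)$.} We claim that
\begin{equation}\label{e:span}
 \sigma(\Delta_\cO(\lambda)_\mu)=(c_\lambda-c_\mu)\dim V(\lambda)_\mu .
\end{equation}
Write $\lambda-\mu=\sum\alpha_b$ with the $\alpha_b$ simple, and let
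$p=\dim V(\lambda)_\mu$. For the form in which $F_\alpha$ is adjoint to
$v_\alpha^{-1}K_\alpha E_\alpha$, the Gram matrix of the canonical basis
is the identity at $v=0$ \cite{Kas}. This form is $v^e$ times the one in
which $F_\alpha$ is adjoint to $E_\alpha$, where
$e=(c_\lambda-c_\mu)/2-\sum d_{\alpha_b}$. The Gram determinant of the
latter is invariant under $v\mapsto v^{-1}$, so it has $2ep$ zeros in
$\C^\times$. The factors in Lemma \ref{l:model}(3) add
$2p\sum d_{\alpha_b}$ zeros. This proves \eqref{e:span}.

Now compute $\sigma(\Delta_\cO(\vl)_\mu)$ from the Weyl filtration and
from the tensor decomposition:
\begin{multline*}
 \sum_\nu\dim V(\nu)_\mu\Bigl(\sigma(\Gamma_\nu(\vl))
 +(c_\nu-c_\mu)\dim H_\nu(\vl)\Bigr)\\
 =\sum_{\mu_1+\dots+\mu_n=\mu}\ \prod_j\dim V(\lambda_j)_{\mu_j}
 \sum_j(c_{\lambda_j}-c_{\mu_j}).
\end{multline*}
Without the terms $\sigma(\Gamma_\nu(\vl))$, both sides are the trace of
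the Casimir of $\g$ minus $c_\mu$ on the $\mu$-weight space of
$\bigotimes V_{\lambda_j}$. So
$\sum_\nu\sigma(\Gamma_\nu(\vl))\chi_\nu=0$, and every
$\sigma(\Gamma_\nu(\vl))$ vanishes. Finally,
$2\dim_\C(\Lambda/\Gamma_\nu(\vl))=\sigma(\Gamma_\nu(\vl))-\sigma(\Lambda)=0$.
\end{proof}

\begin{remark}\label{r:unique}
Consider any other system of isomorphisms \eqref{e:generic} over $K$
which takes insertion to composition. It differs from ours by an
invariant $2$-cocycle for the generic quantum group. By \cite{NT},
applied over an algebraic closure of $K$, such a cocycle is the
coboundary of a central element times a cocycle on the weight lattice
modulo the root lattice. So it acts by a scalar on each $H_\nu(\vl)$.
Theorem \ref{t:main} therefore holds for every identification obtained
by specialising such a system.
\end{remark}

\section{Hodge structures on modules for the quantum group}\label{s:hodge}

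In this section we replace the relevant modules by modules over a
bigraded algebra. The outcome is Proposition \ref{p:B}.

\subsection{Polarised lattices and Lefschetz modules}

From now on a \emph{lattice} is the $h$-adic completion of a free
bigraded $\C[h]$-module of finite rank, where $h$ has type $(-1,-1)$.
Bigraded submodules are those stable under the corresponding action of
$(\C^\times)^2$. An element of type $(r,s)$ has \emph{weight} $r+s$.

A Hermitian form $S$ with values in $K$ or $\C$ is \emph{homogeneous} if
$S(x,y)$ has type $(r+s',s+r')$ whenever $x$ and $y$ have types $(r,s)$
and $(r',s')$. We write $\dagger$ for adjoints and $L^\vee$ for dual
lattices.

\begin{definition}\label{d:pol}
Let $S$ denote a nondegenerate homogeneous Hermitian form.
\begin{enumerate}
\item A lattice $(L,S)$ is \emph{polarised} if it has a homogeneous
orthogonal basis in which each vector $e$, of type $(r,s)$, satisfies
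$r+s\le0$ and $S(e,e)=(-1)^sh^{-r-s}$.
\item A \emph{Lefschetz module} is a finite-dimensional bigraded space
$(\sX,S)$ with a self-adjoint operator $N$ of type $(-1,-1)$, such that
$N^k$ maps weight $k$ isomorphically to weight $-k$ for all $k\ge0$. Its
primitive part is $\Pi=\bigoplus_{k\ge0}\Pi_k$, where $\Pi_k$ is the
kernel of $N^{k+1}$ in weight $k$. We give $\Pi$ the form for which
different types are orthogonal and
\[
 (x,y)=(-1)^rS(x,N^{r+s}y)\quad\text{in type }(r,s).
\]
The module is \emph{polarised} if this form is positive definite.
\end{enumerate}
\end{definition}

If $L\subset hL^\vee$, let $\Psi(L)$ be $L^\vee/L$ with types shifted by
$(0,-1)$. We equip it with the operator $h$ and the form given by the
coefficient of $h^{-1}$ in $S$. This form is nondegenerate and
homogeneous.

\begin{lemma}\label{l:psi}
Let $L\subset hL^\vee$. If $\Psi(L)$ is a Lefschetz module, then any
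homogeneous orthogonal basis of its primitive part lifts to a
homogeneous orthogonal basis of $L^\vee$. The lattice $L$ is polarised
if and only if $\Psi(L)$ is a polarised Lefschetz module.
\end{lemma}

\begin{proof}
Homogeneous lifts form a basis of $L^\vee$ and have positive weights. So
their pairings are multiples of negative powers of $h$, and can be read
off in $\Psi(L)$. This gives orthogonality. If $e\in L$ is an orthogonal
basis vector of type $(r,s)$ and weight $-k$, then $h^{-k}e$ is a basis
vector of $L^\vee$ of type $(-s,-r)$. So the two sign conditions agree.
\end{proof}

\subsection{The Jantzen forms}

A complex mixed Hodge structure has a bigrading which splits the weight
filtration, is functorial, and is compatible with tensor products, duals
and conjugation \cite[Proposition 2.20]{CKS}. The local system
$\cK\otimes A/h^p$ is the tensor product of a Kummer local system and
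the logarithmic variation of rank $p$. So it is an admissible variation,
on which $h$ has type $(-1,-1)$. Passing to the limit over $p$ makes
$\Lambda_A=\Lambda\otimes A$ a lattice in the above sense. The induced
bigrading of $\Lambda_A/h\Lambda_A$ splits the weight filtration of the
KZ space.

The conjugate of $\cK\otimes A$ is its dual. So the intersection
pairing, multiplied by a suitable constant, gives a Hermitian form $S$
on $\Lambda\otimes K$. It is homogeneous once types are shifted by
$(-D,0)$. By Verdier duality, $\Lambda_A^\vee=\Lambda'_A$.

We use the following theorem \cite[Theorem 3.2]{DV}. Let $\mathcal N$ be
a polarised Hodge module of weight $D$ on $\Gm$. Deform it by $x^h$, and
consider the Jantzen filtration of $\jmath_!\mathcal N$ defined by
$\jmath_!\to\jmath_*$. Then its $i$-th layer is pure of weight $D-i$,
and is polarised by $h^{-i}$ times the deformed pairing. Here a
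polarisation has sign $(-1)^s$ in type $(r,s)$. (The opposite convention
would only replace $h$ by $-h$ throughout.)

\begin{proposition}\label{p:jantzen}
Suppose that $\Lambda_A\subset\Lambda_A'$. Then $\Lambda_A$, with types
shifted by $(-D,0)$, is a polarised lattice.
\end{proposition}

\begin{proof}
The summands of $\cM$ which become constant after tensoring with
$\cK|_{v=q}$ contribute nothing to $\Lambda$ or $\Lambda'$, so we
discard them. The cohomology of $\cM\otimes\cK\otimes A$ on $\Gm$, with
or without compact supports, is then free and concentrated in degree
$0$. The quotient $H^0/H^0_c$ is a direct sum of two local terms
$\psi_0\oplus\psi_\infty$, where $\Lambda_A/H^0_c=\psi_\infty$ and
$\Lambda_A'/H^0_c=\psi_0$. The hypothesis forces $\psi_\infty=0$, so $!$
and $*$ agree at $\infty$.

Thus $\Lambda_A\to\Lambda_A'$ is obtained from $\jmath_!\to\jmath_*$ by
taking cohomology on $\mathbb P^1$. The Jantzen layers are the
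intermediate extension and sheaves supported at $0$. All of them have
cohomology only in degree $0$, so taking cohomology commutes with the
Jantzen filtration. By the quoted theorem and the direct image theorem
\cite{Sai}, the $i$-th Jantzen layer of $\Lambda_A/h\Lambda_A$ is pure
of weight $D-i$ and polarised by $h^{-i}S$. Gram--Schmidt
orthogonalisation, starting from the highest weight, gives the required
basis.
\end{proof}

\subsection{An exact functor}

Fix $\vl$, and let $I$ be the set of dominant weights
$\mu\le\sum\lambda_j$. Let $l_\alpha$ be the order of $q^{2d_\alpha}$.
Let $\rho_l=\sum(l_\alpha-1)\varpi_\alpha$, the sum being over the
simple roots, and let $\St=\Delta_A(\rho_l)$. The Steinberg module
$\Delta_q(\rho_l)$ is simple, projective and injective \cite{APW,Neg},
so it forms a block by itself. Hence, for a tensor product $Y$ of Weyl
modules with simple reductions, the functor
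\[
 \Phi(M)=\Hom(\St,Y\otimes M)=\Hom(Q,M),\qquad Q=Y^*\otimes\St,
\]
is exact. The module $Q$ is again a tensor product of such Weyl modules.

\begin{lemma}\label{l:faithful}
One can choose $Y$ so that $\Phi(L_q(\mu))\ne0$ for all $\mu\in I$.
\end{lemma}

\begin{proof}
Choose $\varpi$ minuscule or zero, with $\varpi+\sum\lambda_j-\rho_l$ in
the root lattice. Put $Y=\Delta_A(\varpi)\otimes\St^{\otimes2p}$. The
character $\chi_{\rho_l}$ is real, and $\dim\Phi(L_q(\mu))$ is the
integral of
$\chi_{\rho_l}^{2p}\cdot\chi_{\rho_l}\chi_\varpi\ch L_q(\mu)$ over the
simply connected compact group. Since $l>1$, we have $\rho_l\neq0$. So
$\chi_{\rho_l}^2$ attains its maximum exactly on the centre, and there
the second factor is positive. The integral is therefore positive for
large $p$.
\end{proof}

Fix such a $Y=\Delta_A(\vec\xi)$. For any tuple $\vec\mu$ of dominant
weights, the Steinberg block of $Y\otimes\Delta_A(\vec\mu)$ is an
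orthogonal direct summand. Proposition \ref{p:lattice} and Lemma
\ref{l:model}(3), applied to the data $((\vec\xi,\vec\mu),\rho_l)$, thus
give
\begin{equation}\label{e:dual}
 \Lambda_A=\Phi(\Delta_A(\vec\mu)),\qquad
 \Lambda'_A=h^{D'-D}\,\Phi(\nabla_A(\vec\mu)).
\end{equation}
Here $D$ and $D'$ refer to these data, and we use that
$\prod_b(v_{\beta_b}-v_{\beta_b}^{-1})$ vanishes to order $D-D'$. So
Proposition \ref{p:jantzen} applies.

\emph{From now on, for all data, we shift the Hodge types by $(-D',0)$
rather than $(-D,0)$, and replace $S$ by $h^{D'-D}S$.} Then
\[
 \Delta_\mu:=\Phi(\Delta_A(\mu))\subset\mathsf V_\mu:=\Phi(V(\mu))
\]
is a polarised lattice, with dual $\nabla_\mu:=\Phi(\nabla_A(\mu))$. To
define its Hodge structure we put $\mu$ at $0$, and $\vec\xi$ at fixed
negative real points.

\subsection{Factorisation}

For any tuple $\vec\mu$, composition gives an isomorphism
\begin{equation}\label{e:fact}
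 \bigoplus_\nu\mathsf V_\nu\otimes H_\nu(\vec\mu)\cong\Phi(V(\vec\mu)).
\end{equation}
Give $H_\nu(\vec\mu)$ its Hodge bigrading at a real point $z$, and give
the left side the product bigrading. Let $N$ act on its $\nu$-th summand
by $c_\nu h$.

\begin{proposition}\label{p:fact}
\leavevmode
\begin{enumerate}
\item The submodule $\Phi(\Delta_A(\vec\mu))$ of \eqref{e:fact} is
bigraded and stable under $N$.
\item Its dual is $\Phi(\nabla_A(\vec\mu))$, for a homogeneous form $S$
which is an orthogonal sum of products of the forms on the
$\mathsf V_\nu$ with forms on the $H_\nu(\vec\mu)$.
\item The space
$\Phi(\Delta_q(\vec\mu)^i/\Delta_q(\vec\mu)^{i+1})$, with types shifted
by $(i,0)$ and the form $\pm h^{-i}S$, is a polarised Lefschetz module
for $N$ or for $-N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Keep $\vec\xi$ in place and put $\mu_j$ at $\epsilon z_j$. Modulo each
power of $h$, the lattices \eqref{e:dual} form an admissible variation
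on a punctured $\epsilon$-disc. We identify its limit at the tangent
vector $\partial/\partial\epsilon$ with the fibre at a small positive
$\epsilon$. We claim that \eqref{e:fact} respects bigradings when the
right side has this limit Hodge structure.

Fix $\nu$. Substitute $t_b=\epsilon t_b'$ for a set of variables whose
colours add up to $\sum\mu_j-\nu$. In these coordinates the arrangement
complements extend to a smooth family over the disc. Its special fibre
is $U_1\times U_2$, where $U_1$ belongs to $((\vec\xi,\nu),\rho_l)$ and
$U_2$ to $(\vec\mu,\nu)$. Moreover,
\[
 f=\epsilon^e\tilde f,\qquad 2e=c_{\sum\mu_j}-c_\nu,\qquad
 \tilde f|_{\epsilon=0}=\pm f_1f_2,
\]
with $\tilde f$ invertible. The sheaf $\cK$ is multiplicative, and the
pullback of $\cK$ by $\epsilon^e$ has trivial limit. So specialisation
gives a morphism of mixed Hodge structures \cite{Sai}, modulo each power
of $h$,
\[
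 H_c^{D_1}(U_1,f_1^*\cK)\otimes H_c^{D_2}(U_2,f_2^*\cK)\longrightarrow
 \lim_{\epsilon\to0}H_c^{D_1+D_2}(U_\epsilon,f^*\cK).
\]
Topologically it is insertion of compact cycles. After projection to
sign parts it therefore induces the $\nu$-th component of
\eqref{e:fact}. Compact cycles span the spaces $H_{\mathrm{int}}$, and
the shifts $D'$ add up. This proves the claim. In particular the lattice
is bigraded and the intersection form $S$ is homogeneous.

Inserted cycles for different $\nu$ have disjoint supports. For the same
$\nu$ their intersection numbers are products. With \eqref{e:dual}, this
gives (2).

The same description shows that the monodromy $T$ acts on the $\nu$-th
summand by $v^{\pm2e}$. So $T^l$ is unipotent modulo $h$, and $\log T^l$
converges on the lattice. It equals
$\pm\pi\sqrt{-1}\,l\,(N-c_{\sum\mu_j}h)$, which completes (1).

By Proposition \ref{p:jantzen}, the spaces in (3) are the layers of the
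weight filtration of the variation modulo $h$, and $h^{-i}S$ polarises
them. By Schmid's theorem \cite[Theorem 6.16]{Sch}, the limit of a
polarised variation is, after recentring, a polarised Lefschetz module
for one of the operators $\pm(\log T^l)/2\pi\sqrt{-1}$. This is (3).
\end{proof}

\subsection{The bigraded algebra}

For split quasi-hereditary algebras over $A$, their tilting modules and
their Ringel duals, see \cite[Section 4]{Rou}.

\begin{definition}\label{d:cas}
A \emph{Casimir algebra} is a bigraded split quasi-hereditary
$A$-algebra $B$, with totally ordered index set $I$ and bigraded
standard modules $\Delta_\mu\subset\mathsf V_\mu=\Delta_\mu\otimes K$,
together with the following data.
\begin{enumerate}
\item A decomposition $1=\sum_{\mu\in I}e_\mu$ into orthogonal primitive
idempotents of type $(0,0)$. We require
$B\otimes K=\prod\End\mathsf V_\mu$.
\item Nondegenerate homogeneous Hermitian forms on the $\mathsf V_\mu$,
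such that $B^\dagger=B$, $e_\mu^\dagger=e_\mu$, and $e_\mu\Delta_\mu$
has a generator of type $(0,0)$ and norm $1$.
\item A nondecreasing family of real numbers $c_\mu$, such that
$N=(c_\mu h)_\mu$ lies in $B$, and $c_\xi<c_\mu$ whenever $\xi\ne\mu$
and $e_\xi\mathsf V_\mu\ne0$.
\end{enumerate}
It is \emph{polarised} if all $\Delta_\mu$ are polarised lattices.
\end{definition}

The costandard modules are then $\nabla_\mu=\Delta_\mu^\vee$, and
$e_\xi\Delta_\mu\subset he_\xi\nabla_\mu$ for $\xi\ne\mu$. For an
initial segment $J\subset I$, let $B_J$ be the image of $B$ in
$\prod_{\mu\in J}\End\mathsf V_\mu$. As for any split quasi-hereditary
order, the heredity ideals are
\begin{equation}\label{e:hered}
 \ker(B_{\le\mu}\to B_{<\mu})=\Hom_A(\nabla_\mu,\Delta_\mu)
 \subset\End\mathsf V_\mu .
\end{equation}
For a $\bar B$-module $M$ we again write
$\A_\nu(M)=\Hom(M,\bar\nabla_\nu)^*$.

\begin{proposition}\label{p:B}
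The finitely generated modules over the quantum group over $A$ whose
dominant weights lie in $I$ form a highest weight category equivalent to
the category of modules over a polarised Casimir algebra $B$. The module
$\Delta_A(\vl)$ has a bigrading with the following properties.
\begin{enumerate}
\item Under \eqref{e:iso}, $\mathrm W_{D'+k}$ is the part of
$\A_\nu(\Delta_q(\vl))$ of weight at most $k$.
\item The submodules $\Delta_q(\vl)^i$ are bigraded. Each $G^i$, with
types shifted by $(i,0)$, is a polarised Lefschetz module for $N$ or
$-N$, with a form compatible with $\dagger$.
\end{enumerate}
\end{proposition}

\begin{proof}
The algebra $\End(Q)^{\mathrm{op}}$ acts on $\Phi$, and $\Phi(Q)$ is
free of rank one over it. So it is the stabiliser of $\Phi(Q)$ in
$\prod_\mu\End\mathsf V_\mu$. Apply Proposition \ref{p:fact} to $Q$. The
lattice $\Phi(Q)$ is bigraded, self-dual and $N$-stable. Its stabiliser
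is therefore bigraded, stable under $\dagger$, and contains $N$.

Let $B$ be the image of this stabiliser in
$\prod_{\mu\in I}\End\mathsf V_\mu$. It is the opposite endomorphism
algebra of the largest quotient of $Q$ in our category. By Lemma
\ref{l:faithful} this quotient is a projective generator. So $\Phi$ is
an equivalence with $B$-modules. Order $I$ totally, by increasing
$c_\mu$; this refines the dominance order. By Proposition \ref{p:fact},
$\Phi(\Delta_A(\vl))$ is a bigraded $B$-module, and its multiplicity
spaces $H_\nu(\vl)$ carry their Hodge bigradings, shifted by $(-D',0)$.
This gives (1), and Proposition \ref{p:fact} also gives (2).

It remains to make $B$ basic. Since the $\Delta_\mu$ are polarised,
\eqref{e:hered} shows that $B$ has weights $\le0$. It also shows that
the weight $0$ part of $B$ is $\prod\End L_\mu$, where $L_\mu$ is the
weight $0$ part of $\Delta_\mu$. Let $e_\mu$ be the orthogonal projector
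onto one basis vector of $L_\mu$, and cut $B$ down by $\sum e_\mu$. A
bigraded orthogonal summand of a polarised lattice is polarised, by
Gram--Schmidt. Finally, shift the types of $\mathsf V_\mu$ by a suitable
$(p,-p)$ and multiply its form by $(-1)^p$. This normalises the
generator and changes no weights.
\end{proof}

\section{Kostant complexes and the Andersen filtration}\label{s:alg}

Let $B$ be a polarised Casimir algebra. Ringel's construction gives
bigraded indecomposable tilting modules $T_\xi\supset\Delta_\xi$. A
bigraded $\bar B$-module $M$ then has a bigraded minimal tilting
complex, with terms $C^j=\bigoplus_\xi C^j_\xi\otimes\bar T_\xi$. The
goal of this section is the following purity theorem.

\begin{theorem}\label{t:pure}
Let $M$ be a bigraded $\bar B$-module which is a polarised Lefschetz
module for $N$ or $-N$, with a form compatible with $\dagger$. Then
every $C^j_\xi$ is concentrated in weight $j$. Moreover, $\A_\nu(M)_k$
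is the part of $\A_\nu(M)$ of weight at most $k$.
\end{theorem}

\subsection{Lefschetz modules with a differential}

Let $\sX$ be a Lefschetz module. Let $d$ be an operator of type $(0,-1)$
which commutes with $N$ and satisfies
\begin{equation}\label{e:lap}
 d^2=0,\qquad dd^\dagger+d^\dagger d=\gamma N
\end{equation}
for a real number $\gamma\ne0$. If $x\in\Pi_k$, then $N^{k+1}dx=0$. So
$dx=ax+Nbx$, with $ax\in\Pi_{k-1}$ and $bx\in\Pi_{k+1}$. The operators
$a$ and $b$ have types $(0,-1)$ and $(1,0)$. Write $*$ for adjoints with
respect to the possibly indefinite form $(\ ,\ )$. Put
$\Box_a=aa^*+a^*a$ and $\Box_b=bb^*+b^*b$.

\begin{lemma}\label{l:ab}
We have $d^\dagger=-b^*+Na^*$ on $\Pi$, and
\begin{gather}
 a^2=b^2=a^*b+ba^*=0\quad\text{on }\Pi,\label{e:ab1}\\
 ab+ba=0,\qquad\Box_a=\gamma+\Box_b\quad\text{on }\Pi_k
 \text{ for }k\ge1.\label{e:ab2}
\end{gather}
\end{lemma}

\begin{proof}
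Pair $dx$ with $N^{k-1}\Pi_{k-1}$ and with $N^k\Pi_{k+1}$. This gives
the formula for $d^\dagger$; the sign appears because $b$ raises $r$ by
one. Now expand \eqref{e:lap} on $\Pi_k$ in the Lefschetz decomposition.
Use that $N^2$ is injective on $\Pi_{k+2}$, and that $N$ is injective on
$\Pi_k$ for $k\ge1$.
\end{proof}

\begin{lemma}\label{l:vanish}
Let $\sX$ be polarised. The cohomology of $d$ has weights $\le0$ if
$\gamma>0$, and weights $\ge0$ if $\gamma<0$.
\end{lemma}

\begin{proof}
Let $\gamma>0$. By \eqref{e:ab2}, $\Box_a$ is positive definite in
weights $\ge1$. So $(\sX/N\sX,d)=(\Pi,a)$ is exact there. A cocycle of
weight $\ge1$ can thus be written as $dy+Nx$. Then $Ndx=0$, and $dx$ has
positive weight, so $dx=0$. Hence $Nx=\gamma^{-1}dd^\dagger x$ is exact.

If $\gamma<0$, then $\Box_b$ is positive definite in weights $\ge1$. The
same argument applies to $d^\dagger$, whose cohomology is dual to that
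of $d$.
\end{proof}

The next lemma plays the role of the weak Lefschetz theorem.

\begin{lemma}\label{l:weak}
Let $\sX=\bigoplus_{j\ge0}\sX^j$ be a finite orthogonal sum of
finite-dimensional bigraded spaces, each with a nondegenerate
homogeneous form and a self-adjoint operator $N$ of type $(-1,-1)$. Let
$d:\sX^j\to\sX^{j+1}$ have type $(0,-1)$, commute with $N$, and satisfy
\eqref{e:lap} with $\gamma>0$. Assume that
\begin{enumerate}
\item $\sX^j$ is a polarised Lefschetz module for $j\ge1$, and
\item $\sX^0/N\sX^0\to\sX^1/N\sX^1$ is injective in weights $\ge1$.
\end{enumerate}
Then $\sX^0$ is a Lefschetz module, and $(\ ,\ )$ is positive definite
on its primitive parts of weight $k\ge1$.
\end{lemma}

\begin{proof}
Let $x\in\sX^0$ be homogeneous of weight $k\ge1$. If $dx=0$, then
$x=Nx'$ by (2), and $dx'=0$ by (1). By descending induction on $k$, the
map $d$ is injective in positive weights. If $N^kx=0$, then $dx$ is
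primitive and $S(dx,N^{k-1}dx)=\gamma S(x,N^kx)=0$. So $dx=0$ and $x=0$.
Weights $k$ and $-k$ are dual, so $\sX^0$ is a Lefschetz module, and
Lemma \ref{l:ab} applies to $\sX$.

On the primitive part of $\sX^0$ of weight $k\ge1$, the operators $a^*$
and $b^*$ vanish, and the form $(ax,ay)$ is positive definite.
Diagonalise it together with $(x,y)$. Each basis vector $x$ satisfies
$\Box_ax=\theta x$, where $\theta=(ax,ax)/(x,x)\neq0$. We must show that
$\theta>0$. If $bx=0$, then $\theta=\gamma$. Otherwise put $y=bx$. By
\eqref{e:ab1} and \eqref{e:ab2} we have $\Box_by=(\theta-\gamma)y$,
hence $\Box_ay=\theta y$, and also $a^*y=-ba^*x=0$. So
$\theta(y,y)=(ay,ay)\ge0$, while $(y,y)>0$.
\end{proof}

\subsection{Kostant complexes}

In this subsection $B$ is any Casimir algebra, not assumed polarised.

\begin{definition}\label{d:kostant}
Let $J\subset I$ be an initial segment containing $\nu$. A \emph{Kostant
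complex} for $\nu$ over $J$ consists of the following.
\begin{enumerate}
\item Finitely many finite-dimensional bigraded spaces $E^j_\xi$ of
weight $0$, with homogeneous forms which are definite of sign $(-1)^r$
in type $(r,-r)$. One of them is $E^0_\nu=\C$, of type $(0,0)$. The
others have $j>0$ and $\nu<\xi\in J$.
\item An element
$d\in\bigoplus\Hom(E^j_\xi,E^{j+1}_{\xi'})\otimes e_{\xi'}B_Je_\xi$ of
type $(0,-1)$, with
\begin{equation}\label{e:kostant}
 d^2=0,\qquad dd^\dagger+d^\dagger d=N-c_\nu h .
\end{equation}
\end{enumerate}
For a $B_J$-module $M$ we get a complex
$E(M)=\bigoplus E^j_\xi\otimes e_\xi M$. We require $E(\bar\nabla_\mu)$
to be exact for all $\mu\in J\setminus\{\nu\}$.
\end{definition}

The functor $E$ is represented by a complex of projective $B_J$-modules
augmented to $\Delta_\nu$. The augmentation induces isomorphisms on
$R\Hom(-,\bar\nabla_\mu)$ for all $\mu\in J$, so the complex is a
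resolution of $\Delta_\nu$. It is minimal, since $d$ has nonzero type.
In particular, $H^jE(M)$ is $\Ext^j_{B_J}(\Delta_\nu,M)$ with weights
lowered by $j$.

\begin{proposition}\label{p:kostant}
Suppose that $e_\xi\Delta_\mu$ is polarised whenever
$\nu\le\xi<\mu\in J$. Then there is a Kostant complex for $\nu$ over
$J$.
\end{proposition}

\begin{proof}
If $\nu$ is the largest element of $J$, take $d=0$. Otherwise let $\mu$
be the largest element. By induction there is a Kostant complex $E$ over
$J\setminus\{\mu\}$. Lift $d$ homogeneously to $B_J$. We shall add
spaces $E^j_\mu$, and components of $d$ into and out of them. These
components vanish in $B_{<\mu}$, so it is enough to arrange
\eqref{e:kostant} on $\mathsf V_\mu$, and exactness on
$\bar\nabla_\mu$. If $E(\mathsf V_\mu)=0$ there is nothing to do.
Otherwise $\gamma=c_\mu-c_\nu$ is positive.

The lattice $E(\Delta_\mu)$ is polarised, and $\nabla_\mu/\Delta_\mu$ is
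a $B_{<\mu}$-module. So $\sX=\Psi(E(\Delta_\mu))$ is a polarised
Lefschetz module for $h$, and it satisfies \eqref{e:lap}. By Lemma
\ref{l:psi} we may write $E(\nabla_\mu)=\Pi\otimes A$, with form
$(-1)^r(x,y)h^{-k-1}$ on $\Pi_k$. The lifted $d$ is homogeneous and
preserves $E(\Delta_\mu)=\bigoplus h^{k+1}\Pi_k\otimes A$. So it is
exactly $a+hb$. We shall adjoin a space $\Pi_{-1}$ so that
\eqref{e:ab1} and \eqref{e:ab2} hold in all weights.

Let $Z=\ker a^*\subset\Pi$. By \eqref{e:ab1} and the adjoint of
\eqref{e:ab2}, it is stable under $b$ and $b^*$. The operator
$\Theta=\gamma+\Box_b$ on $Z$ is positive definite and commutes with $b$
and $b^*$. There is an orthogonal decomposition
$\Pi=Z\oplus aZ_{\ge1}$, and for $x,y\in Z_{\ge1}$ we have
$(ax,ay)=(\Theta x,y)$ and $bax=-abx$.

Let $\hat Z$ be a copy of $Z$, with types shifted by $(0,-1)$ and
cohomological degree raised by one. On the orthogonal sum
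$\tilde\Pi=Z\oplus\hat Z$, keep $b$ and the form on $Z$, and set
\[
 ax=\hat x,\qquad a\hat x=0,\qquad b\hat x=-\widehat{bx},\qquad
 (\hat x,\hat y)=(\Theta x,y).
\]
Then $a^*\hat x=\Theta x$ and $b^*\hat x=-\widehat{b^*x}$. So
\eqref{e:ab1} and \eqref{e:ab2} hold on all of $\tilde\Pi$, and
$(\tilde\Pi,a)$ is exact. Identifying $aZ_{\ge1}$ with $\hat Z_{\ge1}$
gives $\tilde\Pi=\Pi\oplus\Pi_{-1}$, where $\Pi_{-1}=\hat Z_0$. The only
new components are $a:\Pi_0\to\Pi_{-1}$ and $b:\Pi_{-1}\to\Pi_0$.

Let $E_\mu$ be $\Pi_{-1}$ with types shifted back by $(0,1)$, and with
the form $(-1)^r(\ ,\ )$. We have $B_Je_\mu\cong\Delta_\mu$ and
$h\Pi_0\subset E(\Delta_\mu)$. So every linear map $E_\mu\to h\Pi_0$ is
given by a matrix with entries in $B_Je_\mu$. Taking adjoints, every
linear map $\Pi_0\to E_\mu$, extended by zero on $\Pi_{\ge1}$, is given
by a matrix with entries in $e_\mu B_J$. We can therefore enlarge $d$ so
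that it acts on the new $E(\nabla_\mu)=\tilde\Pi\otimes A$ as $a+hb$.
Its adjoint is $-b^*+ha^*$. The relations on $\tilde\Pi$ now give
\eqref{e:kostant}, and $E(\bar\nabla_\mu)=(\tilde\Pi,a)$ is exact.
\end{proof}

\begin{corollary}\label{c:ext}
Let $B$ be polarised. Let $M$ be a bigraded $\bar B$-module which either
has weights $\le0$ or is as in Theorem \ref{t:pure}. Then
$\Ext^j_{\bar B}(\bar\Delta_\nu,M)$ has weights $\le j$ for all $j$ and
$\nu$.
\end{corollary}

\begin{proof}
Let $E$ be a Kostant complex for $\nu$ over $I$. We must show that the
cohomology of $E(M)$ has weights $\le0$. This is clear if $M$ has
weights $\le0$. If $M$ is polarised for $N$, then so is $E(M)$, and
Lemma \ref{l:vanish} applies with $\gamma=1$.

If $M$ is polarised for $-N$, that lemma applies with $\gamma=-1$. So
$\Hom(\bar\Delta_\nu,M)$ has weights $\ge0$ for all $\nu$, and hence so
does the socle of $M$. By \eqref{e:hered}, $B$ has weights $\le0$, so
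the lowest weight part of $M$ is a submodule. Therefore $M$ has weights
$\ge0$. Being a Lefschetz module, it is concentrated in weight $0$, and
we are in the first case.
\end{proof}

\subsection{The Ringel dual}

Let $B$ be polarised again. The form on $\Delta_\xi$ extends to a
bigraded map $T_\xi\to T_\xi^\vee$, which we average with its adjoint.
The result is an isomorphism, since it is one on $e_\xi T_\xi$ and
$T_\xi$ is indecomposable. So $T_\xi$ is a self-dual lattice, for a
homogeneous form compatible with $\dagger$.

Let $T=\bigoplus T_\xi$ and $B'=\End_B(T)$, and let $e'_\xi$ be the
projector onto $T_\xi$. The algebra $B'$ is quasi-hereditary for the
opposite order, with standard and costandard modules
\[
 \Delta'_\nu=\Hom(\Delta_\nu,T),\qquad
 \nabla'_\nu=\Hom(T,\nabla_\nu)^* .
\]
They are dual for the form $S(x,y)=y^\dagger x$, and the Jantzen
filtration of this form is the Andersen filtration. Since
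$N=((-c_\nu)(-h))_\nu$, the algebra $B'$ is a Casimir algebra with $-h$
in place of $h$ and $-c_\nu$ in place of $c_\nu$.

We need a way to bound the weights in a minimal tilting complex.

\begin{lemma}\label{l:min}
Let $C$ be the minimal tilting complex of a bigraded $\bar B$-module
$M$. Suppose that $\Ext^j(\bar\Delta_\nu,M)$ has weights $\le j$, and
that the same holds for
$C^{j+1}_\xi\otimes\Hom(\bar\Delta_\nu,\bar T_\xi)$ for all $\xi>\nu$.
Then $C^j_\nu$ has weights $\le j$.
\end{lemma}

\begin{proof}
We have
\[
 \Hom(\bar\Delta_\nu,C^j)=C^j_\nu\oplus\bigoplus_{\xi>\nu}
 C^j_\xi\otimes\Hom(\bar\Delta_\nu,\bar T_\xi).
\]
A map $\bar T_\xi\to\bar T_\nu$ which is nonzero on
$\Hom(\bar\Delta_\nu,-)$ is an isomorphism. So, by minimality, the
differential takes values in the summands with $\xi>\nu$. An element of
$C^j_\nu$ of weight $>j$ is then a cocycle. It is a coboundary by the
hypothesis on $\Ext^j$, and hence zero.
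\end{proof}

\begin{proposition}\label{p:ringel}
The Casimir algebra $B'$ is polarised, with $-h$ in place of $h$. In
particular, $\Hom(\bar\Delta_\nu,\bar T_\lambda)$ has weights $\le-1$
for $\nu\ne\lambda$, and $\A_\nu(\bar T_\lambda)_k$ is the part of
$\A_\nu(\bar T_\lambda)$ of weight at most $k$.
\end{proposition}

\begin{proof}
The last two assertions can be read off from a basis as in Definition
\ref{d:pol}(1). We show that $e'_\lambda\Delta'_\nu$ is polarised, by
ascending induction on $\lambda$ and, for fixed $\lambda$, descending
induction on $\nu$. All inequalities refer to the order for $B$. We may
assume $\nu<\lambda$.

By induction and Proposition \ref{p:kostant}, $B'$ has a Kostant complex
$E'$ for $\lambda$ over $J=\{\xi\mid\xi>\nu\}$. The quotient
$\nabla'_\nu/\Delta'_\nu$ is a $B'_J$-module. So
$\sX=\Psi(E'(\Delta'_\nu))$ is a complex with
$\sX^0=\Psi(e'_\lambda\Delta'_\nu)$. It satisfies \eqref{e:lap} for the
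operator $-h$, with $\gamma=c_\lambda-c_\nu$. We may assume
$\sX^0\neq0$, so that $\gamma>0$. By induction, $\sX^j$ is a polarised
Lefschetz module for $j\ge1$.

\emph{Step 1: hypothesis (2) of Lemma \ref{l:weak}.} Let $C$ be the
minimal tilting coresolution of $\bar\Delta_\lambda$. Then
$C^0=\bar T_\lambda$, and the other terms involve only $\xi<\lambda$.
The complex $\Hom(C,\bar T)$ is the minimal projective resolution of
$\bar\Delta'_\lambda$. It remains one after passing to the quotient
$\bar B'_J$. Comparing with $E'$, we see that $C^j_\xi$ has weight $j$
for $\xi>\nu$. By induction, $\Hom(\bar\Delta_\nu,\bar T_\xi)$ has
weights $\le-1$ for $\nu<\xi<\lambda$. So Corollary \ref{c:ext} and
Lemma \ref{l:min} show that $C^1_\nu$ has weights $\le1$.

Since $\nu\ne\lambda$, the complex $\A_\nu(C)$ is exact. In particular
the map
\[
 e'_\lambda\bar\nabla'_\nu\longrightarrow C^1_\nu\oplus
 \bigoplus_{\xi>\nu}C^1_\xi\otimes e'_\xi\bar\nabla'_\nu
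\]
is injective. In weights $\ge2$ its first component vanishes. After the
shift in the definition of $\Psi$, this says that
$\sX^0/h\sX^0\to\sX^1/h\sX^1$ is injective in weights $\ge1$.

By Lemmas \ref{l:weak} and \ref{l:psi}, the lattice
$L=e'_\lambda\nabla'_\nu$ now has a homogeneous orthogonal basis in
weights $\ge1$. Being polarised for $-h$ means that each basis vector of
type $(r,s)$ has norm of sign $(-1)^s$ at $h=1$. Lemma \ref{l:weak}
gives this in weights $\ge2$.

\emph{Step 2: the signs in weight $1$.} Setting $h=1$ in a lattice $L_1$
with a homogeneous form gives a Hermitian space, graded orthogonally by
$r-s$. Let $\sig(L_1)\in\Z[u^{\pm1}]$ be the generating function of the
signatures of the pieces. It depends only on $L_1\otimes K$. Also put
\[
 \varepsilon(L_1)=\sum_{r,s}(-1)^s\dim\bar L_1^{\,r,s}\,u^{r-s}.
\]
Both invariants are multiplicative. If $m_{r,s}$ basis vectors of $L$ of
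type $(r,s)$ have the wrong sign, then
\begin{equation}\label{e:defect}
 \sig(L)-\varepsilon(L)=-2\sum_{r+s=1}(-1)^sm_{r,s}u^{r-s}.
\end{equation}

The standard filtration of $T_\lambda$ filters $e_\nu T_\lambda$, with
layers $e_\nu\Delta_\mu\otimes e'_\lambda\nabla'_\mu$ for $\mu\ge\nu$.
Over $K$ this is an orthogonal decomposition. For $\mu>\nu$ we have
$\sig=\varepsilon$ on both factors: on the first because $B$ is
polarised, and on the second by induction. The layer for $\mu=\nu$ is
$L$. So \eqref{e:defect} equals
$\sig(e_\nu T_\lambda)-\varepsilon(e_\nu T_\lambda)$.

But $e_\nu T_\lambda$ is self-dual. Fix an odd value of $r-s$, so that
all weights are odd. The basis vectors of positive weight then span an
isotropic subspace of half the dimension, and the signature is zero.
Also the dual types $(r,s)$ and $(-s,-r)$ cancel in $\varepsilon$. Hence
\eqref{e:defect} has no odd powers of $u$, and all $m_{r,s}$ vanish.
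\end{proof}

\subsection{Proof of Theorem \ref{t:pure}}

Corollary \ref{c:ext}, Proposition \ref{p:ringel} and Lemma \ref{l:min}
show, by descending induction on $\nu$, that $C^j_\nu$ has weights
$\le j$ for all $j$. The modules $M$ and $\bar T_\nu$ are self-dual, and
minimal complexes are unique. So $C^{-j}_\nu$ is the conjugate dual of
$C^j_\nu$, and $C^j_\nu$ is concentrated in weight $j$.

In particular the multiplicity spaces of $C^0$ have weight $0$. By
Proposition \ref{p:ringel}, $\A_\nu(C^0)_k$ is the part of $\A_\nu(C^0)$
of weight at most $k$. The differentials preserve weights, so the same
holds for the induced filtration on $H^0(\A_\nu(C))=\A_\nu(M)$. \qed

\section{Proofs of the main results}\label{s:proofs}

We use the algebra $B$ and the bigrading of Proposition \ref{p:B}. By
that proposition and Theorem \ref{t:pure}:
\begin{enumerate}
\item[(a)] the multiplicity spaces of $C^j_{\min}(G^i)$ have weight
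$j-i$;
\item[(b)] $\A_\nu(G^i)_k$ is the part of $\A_\nu(G^i)$ of weight at
most $k-i$.
\end{enumerate}

We first justify the statement on radical filtrations made in the
introduction. Let $L_\mu$ be the simple $\bar B$-modules, placed in
weight $0$. For $\nu\le\mu$, the group $\Ext^1_{\bar B}(L_\nu,L_\mu)$
injects into $\Ext^1_{\bar B}(\bar\Delta_\nu,L_\mu)$, which has weight
$1$ by Proposition \ref{p:kostant}. By duality it has weight $1$ for all
$\nu$ and $\mu$. So the radical of $\bar B$ is generated in weight $-1$,
and the radical filtration of $\bar\Delta_\mu$ is its filtration by
weight. Since $\Delta_\mu$ is polarised, this is also its Jantzen
filtration. Every dominant weight lies in $I$ for some $\vl$, so this
applies to all Weyl modules.

\begin{proof}[Proof of Theorem \ref{t:main}]
The submodules $\Delta_q(\vl)^i$ are bigraded. So $\A_\nu^0(G^i)$ is a
bigraded subquotient of $\A_\nu(\Delta_q(\vl))$, and the surjection
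$\A_\nu(G^i)\to\A^0_\nu(G^i)$ is bigraded. By Proposition \ref{p:B}(1)
and (b), both subspaces in the theorem are the part of $\A^0_\nu(G^i)$
of weight at most $k-i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:poly}]
Consider the Euler characteristic of $\Ext^*(M,\nabla_q(\nu))^*$, graded
by weight. It is additive in $M$. For $M=\Delta_q(\vl)$ the higher
groups vanish, and it equals $w^{-D'}\Wt_\kappa(\vl,\nu^*)$. For
$M=T_q(\xi)$ it equals $f_\nu(T_q(\xi))$, by Proposition \ref{p:ringel}.
So (a) gives \eqref{e:poly1}.

Both sides of \eqref{e:poly2} are the class of $\Delta_q(\vl)$ in the
Grothendieck group graded by weight. The left side comes from the Weyl
filtration, whose layers are
$\Delta_q(\nu)\otimes\A_\nu(\Delta_q(\vl))$. For the right side, the
ribbon twist acts on $V(\mu)$ by $v^{\pm c_\mu}$. So the logarithm of
its unipotent part is a nonzero multiple of $N$ modulo $h$. Since the
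shift of $G^i$ is a Lefschetz module, $\mathrm{gr}_kG^i$ is the layer of
$G^i$ of weight $k-i$. The classes $\ch_w\Delta_q(\nu)$ are
unitriangular in the simple characters, so \eqref{e:poly2} determines
the weight polynomials.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
(1) Differentiate \eqref{e:poly2} at $w=1$. The derivative of
$\ch_w\Delta_q(\nu)$ is $\mathcal J(\chi_\nu)$. On the right side the
terms in $k$ cancel, because
$\mathrm{gr}_kG^i\cong\mathrm{gr}_{-k}G^i$. What remains there is
\[
 -\sum_i i\ch G^i=\sum_j\mathcal J(\chi_{\lambda_j})
 \prod_{k\ne j}\chi_{\lambda_k}.
\]
Now take the coefficient of $\chi_\nu$.

(2) Let $t$ be the quantum trace on $\End(Q)$, divided by the quantum
dimension of $\St$. By adjunction, the pairing $t(xy)$ on $\End(Q)$ is
the composition pairing
\[
 \Hom(Y\otimes Q,\St)\times\Hom(\St,Y\otimes Q)\to A .
\]
It is perfect, since $\St$ forms a block. Let $1_\mu$ be the central
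idempotent of $\End(Q)\otimes K$ belonging to $\mu$. By Weyl's formula,
the ratio of the quantum dimensions of $\St$ and $V(\mu)$ vanishes to
order $\delta(\mu)$. So $t(h^{\delta(\mu)}1_\mu x)$ is a unit times the
trace of $x$ on $\mathsf V_\mu$, which lies in $A$ for all
$x\in\End(Q)$.

Hence $h^{\delta(\mu)}1_\mu$ lies in $B$. Being central, it also defines
an element of $B'$. By \eqref{e:hered}, $h^{\delta(\mu)}$ kills
$\nabla_\mu/\Delta_\mu$ and $\nabla'_\mu/\Delta'_\mu$. So $G^i=0$ for
$i>\sum\delta(\lambda_j)$, and the Andersen filtration on $\A_\nu$ has
layers only for $0\le k\le\delta(\nu)$. The bounds now follow from
Theorem \ref{t:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And} H.~H. Andersen, \emph{Filtrations and tilting modules},
Ann. Sci. \'Ecole Norm. Sup. 30 (1997).

\bibitem{AK} H.~H. Andersen and U. Kulkarni, \emph{Sum formulas for
reductive algebraic groups}, Adv. Math. 217 (2008).

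\bibitem{APW} H.~H. Andersen, P. Polo and K. Wen, \emph{Representations
of quantum algebras}, Invent. Math. 104 (1991).

\bibitem{BB} A. Beilinson and J. Bernstein, \emph{A proof of Jantzen
conjectures}, Adv. Soviet Math. 16 (1993).

\bibitem{BBM} P. Belkale, P. Brosnan and S. Mukhopadhyay,
\emph{Hyperplane arrangements and tensor product invariants},
arXiv:1611.01861.

\bibitem{BF} P. Belkale and N. Fakhruddin, \emph{Weights of KZ motives
and quantum groups}, arXiv:2610.26774.

\bibitem{BFM} P. Belkale, N. Fakhruddin and S. Mukhopadhyay,
\emph{Motivic factorisation of KZ local systems and deformations of
representation and fusion rings}, arXiv:2309.16993.

\bibitem{BFS} R. Bezrukavnikov, M. Finkelberg and V. Schechtman,
\emph{Factorizable sheaves and quantum groups}, Lecture Notes in Math.
1691, Springer, 1998.

\bibitem{BM} S. Bigelow and J. Martel, \emph{Quantum groups from
homologies of configuration spaces}, arXiv:2405.06982.

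\bibitem{CKS} E. Cattani, A. Kaplan and W. Schmid, \emph{Degeneration of
Hodge structures}, Ann. of Math. 123 (1986).

\bibitem{DV} D. Davis and K. Vilonen, \emph{Mixed Hodge modules and real
groups}, arXiv:2202.08797.

\bibitem{EW} B. Elias and G. Williamson, \emph{The Hodge theory of
Soergel bimodules}, Ann. of Math. 180 (2014).

\bibitem{FW} G. Felder and C. Wieczerkowski, \emph{Topological
representations of the quantum group $U_q(sl_2)$}, Comm. Math. Phys. 138
(1991).

\bibitem{God} P. Godfard, \emph{Hodge structures on conformal blocks},
arXiv:2406.07459.

\bibitem{Gru} J. Gruber, \emph{On minimal tilting complexes in highest
weight categories}, arXiv:2207.11999.

\bibitem{Kas} M. Kashiwara, \emph{On crystal bases of the $q$-analogue
of universal enveloping algebras}, Duke Math. J. 63 (1991).

\bibitem{Katz} N.~M. Katz, \emph{Convolution and equidistribution}, Ann.
of Math. Stud. 180, Princeton, 2012.

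\bibitem{KL} D. Kazhdan and G. Lusztig, \emph{Tensor structures arising
from affine Lie algebras I--IV}, J. Amer. Math. Soc. 6 (1993) and 7
(1994).

\bibitem{Kos} B. Kostant, \emph{Lie algebra cohomology and the
generalized Borel--Weil theorem}, Ann. of Math. 74 (1961).

\bibitem{Loo} E. Looijenga, \emph{The KZ system via polydifferentials},
Adv. Stud. Pure Math. 62 (2012).

\bibitem{Lus} G. Lusztig, \emph{Introduction to quantum groups},
Birkh\"auser, 1993.

\bibitem{MO} V. Mazorchuk and S. Ovsienko, \emph{A pairing in homology
and the category of linear complexes of tilting modules for a
quasi-hereditary algebra}, arXiv:math/0411646.

\bibitem{Neg} C. Negron, \emph{Revisiting Steinberg representations at
arbitrary roots of $1$}, preprint, 2023.

\bibitem{NT} S. Neshveyev and L. Tuset, \emph{Autoequivalences of the
tensor category of $U_q\g$-modules}, Int. Math. Res. Not. (2012).

\bibitem{Rou} R. Rouquier, \emph{$q$-Schur algebras and complex
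reflection groups}, Mosc. Math. J. 8 (2008).

\bibitem{Sai} M. Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS
24 (1988); \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990).

\bibitem{SV} V. Schechtman and A. Varchenko, \emph{Arrangements of
hyperplanes and Lie algebra homology}, Invent. Math. 106 (1991).

\bibitem{SV2} V. Schechtman and A. Varchenko, \emph{Quantum groups and
homology of local systems}, in Algebraic geometry and analytic geometry
(Tokyo, 1990), Springer, 1991.

\bibitem{Sch} W. Schmid, \emph{Variation of Hodge structure: the
singularities of the period mapping}, Invent. Math. 22 (1973).

\bibitem{Sha} P. Shan, \emph{Graded decomposition matrices of $v$-Schur
algebras via Jantzen filtration}, Represent. Theory 16 (2012).

\bibitem{SVV} P. Shan, M. Varagnolo and E. Vasserot, \emph{Koszul
duality of affine Kac--Moody algebras and cyclotomic rational double
affine Hecke algebras}, Adv. Math. 262 (2014).

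\bibitem{Soe} W. Soergel, \emph{Andersen filtration and hard Lefschetz},
arXiv:math/0604590.

\bibitem{Var} A. Varchenko, \emph{Multidimensional hypergeometric
functions and representation theory of Lie algebras and quantum groups},
World Scientific, 1995.

\bibitem{Wil} G. Williamson, \emph{Local Hodge theory of Soergel
bimodules}, arXiv:1410.2028.

\end{thebibliography}
\end{document}
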